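\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sharp estimates for the field of an emitter near two closely located inclusions of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the field of a dipole near two perfect conductors at distance $\eps$. The conductors are $C^{1,1}$ bodies in $\R^d$, $d\ge2$, not necessarily convex, and the position and direction of the dipole are arbitrary. The field is the sum of an enhanced part, for which we give an asymptotic formula, and a remainder which decays like $e^{-\pi\rho}$, where $\rho$ measures distance in units of the local width of the gap. The rate $\pi$ is optimal. For strictly convex inclusions we prove a matching lower bound up to a power of $\rho$. We also locate, within a bounded number of gap widths, the place where the enhanced part takes over. For strictly convex inclusions in three dimensions the largest factor of enhancement is $(\eps|\log\eps|)^{-1}$, as it is for a smooth background field.
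\end{abstract}

\section{Introduction and statements of results}

We study the electric field of a dipole emitter placed near two perfect conductors which almost touch. Let $D_1,D_2\subset\R^d$, $d\ge2$, be bounded domains at distance $\eps>0$, and let $\Om=\R^d\setminus\ol{D_1\cup D_2}$. In the model of Kang and Yun \cite{KYbow,KYdisk,KYball}, the potential solves
\begin{equation}\label{main}
\begin{cases}
\Delta u=a\cdot\nabla\delta_p &\text{in }\Om,\\
u=\text{constant} &\text{on }\p D_j,\ j=1,2,\\
\int_{\p D_j}\p_\nu u\,d\sigma=0, &j=1,2,\\
u(x)=O(|x|^{1-d}) &\text{as }|x|\to\infty.
\end{cases}
\end{equation}
The unit vector $a$ is the direction of the dipole, $p\in\Om$ is its position, and the normal $\nu$ points into the inclusions. Without inclusions the field has size $|x-p|^{-d}$. The question is where, and by how much, the inclusions amplify it.

Kang and Yun treated bow-tie shapes \cite{KYbow}, equal disks \cite{KYdisk}, and two unit balls in $\R^3$ \cite{KYball}. In \cite[Theorem 1.1]{KYball} the origin is the center of the gap, $p$ lies on the plane which separates the balls symmetrically, $a$ is normal to that plane, and $|p|\lesssim|\log\eps|^{-2}$. They prove that
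\begin{equation}\label{KY}
|\nabla u(x)|\simeq\frac1{|\log\eps|(\eps+|p|^2)(\eps+|x|^2)}
\quad\text{if}\quad C(\eps+|p|^2)|\log\eps|\le|x-p|\le|\log\eps|^{-2},
\end{equation}
and that $|\nabla u|\simeq|x-p|^{-3}$ very near $p$. In the remaining regions they obtain upper bounds, with an unspecified rate of exponential decay. Chen \cite{Chen} has recently extended the results for disks to strictly convex $C^{2,\gamma}$ inclusions in the plane. His two-sided bound for these requires $|p|\lesssim\sqrt\eps$, $\dist(p,\p\Om)\gtrsim\eps$ and $|x|\lesssim\eps^{1/4}$, and he notes that key steps of his proof do not carry over to three dimensions.

Much more is known when the emitter is replaced by a smooth background field. For strictly convex inclusions the field is then amplified by $\eps^{-1/2}$ if $d=2$ \cite{AKL,Yun}, and by $(\eps|\log\eps|)^{-1}$ if $d=3$ and $\eps^{-1}$ if $d\ge4$ \cite{BLY}. Asymptotic formulas are in \cite{KLY,LLY}. Exponential decay in the gap, again with an unspecified rate, is proved in \cite{LLBY}.

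Here we treat \eqref{main} in all dimensions without symmetry or convexity, and we determine the leading constants and the rate of decay. We write $B_s(x)$ for a ball and $B_s=B_s(0)$. Our standing assumptions are that each $\p D_j$ is connected, that each point of $\p D_j$ lies on the boundary of a unit ball contained in $D_j$ and of a unit ball disjoint from $D_j$, and that
\[
D_1\cup D_2\subset B_{R/2},\qquad p\in\Om\cap B_R .
\]
After scaling, this covers any two $C^{1,1}$ bodies with connected boundaries. The constants $C$, $c$, $\la_0$ and those implicit in $\lesssim$, $\simeq$, $O(\cdot)$ depend only on $d$ and $R$.

For $x\in\ol\Om$ let $\ell_j(x)=\dist(x,D_j)$, and let $\xi_j(x)$ be the outer unit normal of $D_j$ at a point nearest to $x$ (any such point). The width and the direction of the gap at $x$ are
\[
\ell=\ell_1+\ell_2,\qquad n=\frac{\ell_2\xi_1-\ell_1\xi_2}{\ell}.
\]
We shall see that $1-\ell\le|n|^2\le1$. Let $v$ be the harmonic function in $\Om$ which equals $0$ on $\p D_1$, $1$ on $\p D_2$, and a constant plus $O(|x|^{1-d})$ near infinity. Put
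\begin{equation}\label{Erho}
E=\int_\Om|\nabla v|^2,\qquad \rho(x,y)=\inf_\gamma\int_\gamma|\nabla v|\,ds,
\end{equation}
where $\gamma$ runs over the curves in $\ol\Om$ from $x$ to $y$. By Lemma \ref{lem:v},
\begin{equation}\label{vE}
\nabla v=\frac n\ell+O(1),\qquad |\nabla v|=\frac1\ell+O(1),\qquad
E=\int_{\p D_1}\frac{d\sigma}{\ell}+O(1),\qquad E\gtrsim1 .
\end{equation}
So $\rho$ measures length in units of the local width.

We call the configuration \emph{odd} if $D_2$ is the mirror image of $D_1$ in a hyperplane $\Pi$, $p\in\Pi$ and $a\perp\Pi$. This is the situation of \eqref{KY}. Throughout the paper,
\[
k=2\ \text{ in the odd case},\qquad k=1\ \text{ otherwise}.
\]

\begin{thm}\label{thm:global}
The solution of \eqref{main} has the form $u=Q+r+\text{\rm constant}$, where
\[
Q=E^{-1}\,(a\cdot\nabla v(p))\,v
\]
and $r=0$ on $\p\Om$. The following hold for all $a$ and $p$ and all $x\in\Om\setminus\{p\}$.
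\begin{itemize}
\item[\rm(i)] If $|x|<2R$, then
\begin{equation}\label{Qasym}
\nabla Q(x)=\frac{(a\cdot n(p))\,n(x)+O(\ell(p)+\ell(x))}{E\,\ell(p)\,\ell(x)} .
\end{equation}
\item[\rm(ii)] If $|x|<2R$, then
\begin{equation}\label{rbound}
|\nabla r(x)|\lesssim\Big(\frac1{|x-p|^d}+\frac1{(\ell(x)\ell(p))^{d/2}}\Big)e^{-k\pi\rho(x,p)} .
\end{equation}
\item[\rm(iii)] If $|x|\ge2R$, then $|\nabla Q(x)|\lesssim(E\ell(p))^{-1}|x|^{-d}$ and $|\nabla r(x)|\lesssim\ell(p)^{-d/2}|x|^{-d}e^{-k\pi\rho(x,p)}$.
\item[\rm(iv)] In all cases $|\nabla r(x)|\lesssim|x-p|^{-d}$.
\end{itemize}
\end{thm}

Thus all enhancement is carried by $Q$, which vanishes exactly when $a\perp\nabla v(p)$. The estimates stay uniform when $p$ approaches an inclusion, and the inclusions may be flat or nearly touch at several places.

Next we describe $r$ near an emitter in the gap. Write
\[
\la=\ell(p),\qquad t=|x-p|/\la,\qquad \xi=n(p)/|n(p)| .
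\]
Let $S$ be the slab $\{-\ell_1(p)<(x-p)\cdot\xi<\ell_2(p)\}$. Let $U$ be the decaying solution of $\Delta U=a\cdot\nabla\delta_p$ in $S$ with $U=0$ on $\p S$, continued beyond $S$ by odd reflections. Let $\omega$ be the unit vector along the component of $x-p$ orthogonal to $\xi$, and define the unit vectors
\[
\omega_\pm(y)=\cos\theta(y)\,\xi\pm\sin\theta(y)\,\omega,\qquad
\theta(y)=\frac{k\pi}{\la}\big(\ell_1(p)+(y-p)\cdot\xi\big).
\]

\begin{thm}\label{thm:near}
There is $\la_0>0$ such that, if $\la\le\la_0$ and $0<t\le\la^{-1/5}$, then $\rho(x,p)=t+O(1)$ and
\begin{equation}\label{slab}
|\nabla r(x)-\nabla U(x)|\lesssim\frac{\sqrt\la\,(1+t)^2e^{-k\pi t}}{\min\{|x-p|,\la\}^{d}} .
\end{equation}
If moreover $4\le t\le\la^{-1/(d+4)}$, then
\begin{equation}\label{mode}
\nabla r(x)=\frac{k\pi}{\la^d}\Big(\frac k{2t}\Big)^{d/2-1}e^{-k\pi t}
\Big[(a\cdot\omega_+(p))\,\omega_-(x)+O(1/t)\Big].
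\end{equation}
\end{thm}

In particular the constant $k\pi$ in \eqref{rbound} cannot be increased, whatever the shapes. The two theorems together describe the whole field. Put
\begin{equation}\label{T}
\Lambda=E\la^{2-d},\qquad T=\frac1{k\pi}\Big(\log\Lambda-\frac{d-2}2\log\log\Lambda\Big).
\end{equation}

\begin{thm}\label{thm:trans}
Suppose that $\la\le\la_0$ and $\log\Lambda\le\la^{-1/(d+5)}$. Let $x\in\Om\cap B_{2R}$, $x\ne p$.
\begin{itemize}
\item[\rm(i)] If $t\le4$, then $|\nabla u(x)-\nabla U(x)|\lesssim\sqrt\la\,|x-p|^{-d}$. If $|x-p|\le c\dist(p,\p\Om)$, then $|\nabla u(x)|\simeq|x-p|^{-d}$.
\item[\rm(ii)] If $4\le t\le T$, then $\nabla u(x)$ equals the right-hand side of \eqref{mode}, with $O(1/t)$ replaced by $O(1/t+e^{-k\pi(T-t)})$.
\item[\rm(iii)] If $t\ge T$, then
\[
\nabla u(x)=\frac{(a\cdot n(p))\,n(x)+O\big(\ell(p)+\ell(x)+e^{-k\pi(t-T)}\big)}{E\,\ell(p)\,\ell(x)} .
\]
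\end{itemize}
\end{thm}

So the enhanced part takes over at $t=T+O(1)$ whenever $a\cdot n(p)$ and $a\cdot\omega_+(p)$ are bounded away from zero. They always are in the odd case. For the balls and the dipole of \eqref{KY} we have $E=\pi|\log\eps|+O(1)$, and the hypothesis holds for $|p|\le c(\log|\log\eps|)^{-4}$ and small $\eps$. Part (iii) then gives
\[
|\nabla u(x)|=\frac{1+O\big(|\log\eps|^{-1}+|p|^2+|x|^2+e^{-2\pi(t-T)}\big)}{\pi|\log\eps|(\eps+|p|^2)(\eps+|x|^2)},\qquad t\ge T .
\]
Hence \eqref{KY} holds from the transition radius out to a distance independent of $\eps$.

We say that the gap is \emph{strictly convex} if the origin is the midpoint of a shortest segment between the inclusions and
\begin{equation}\label{convex}
\ell(x)\simeq\eps+|x|^2\quad\text{in }\Om\cap B_{2R}.
\end{equation}
This holds for convex inclusions with positive curvatures. When we assume \eqref{convex}, we take $\eps$ small and allow constants to depend on those in \eqref{convex}. By \eqref{vE}, $E$ is then comparable to $\eps^{-1/2}$, $|\log\eps|$ and $1$ for $d=2$, $d=3$ and $d\ge4$, respectively.

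\begin{cor}\label{cor:factor}
If the gap is strictly convex, then
\[
\sup_{a,\,p,\,x}|x-p|^d|\nabla u(x)|\simeq\frac1{\eps E}\simeq
\begin{cases}\eps^{-1/2},&d=2,\\(\eps|\log\eps|)^{-1},&d=3,\\ \eps^{-1},&d\ge4.\end{cases}
\]
\end{cor}

These are the rates for a smooth background field. The smaller factor $(\sqrt\eps|\log\eps|)^{-1}$ found in \cite{KYball} is the size of the same ratio when $|p|\simeq\sqrt\eps$ and $x$ is on the shortest segment. The largest order is reached when $p$ is on that segment and $|x|\simeq1$.

One would like a two-sided pointwise bound for $|\nabla u|$ in all of $\Om$. No bound of this kind by a positive continuous function on $\ol\Om\setminus\{p\}$ exists: on $\p D_j$ the field is normal and has zero flux, so it vanishes somewhere. We therefore test \eqref{rbound} at long range on local suprema. Let $M(x,p)$ be the supremum of $|\nabla r(y)|$ over all $y\in\Om\cap B_{3\ell(x)}(x)$ and all unit dipoles located in $\Om\cap B_{3\ell(p)}(p)$.

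\begin{thm}\label{thm:lower}
Suppose that $d=2$ or that the gap is strictly convex. There is a constant $N$, equal to $0$ if $d=2$, such that
\begin{equation}\label{two}
(2+\rho(x,p))^{-N}e^{-\pi\rho(x,p)}\lesssim(\ell(x)\ell(p))^{d/2}M(x,p)\lesssim e^{-\pi\rho(x,p)}
\end{equation}
whenever $\ell(x),\ell(p)\le\la_0$ and $|x-p|\ge6(\ell(x)+\ell(p))$.
\end{thm}

For $d\ge3$ some power of $\rho$ must be lost, since \eqref{mode} forces $N\ge d/2-1$. We do not determine the best $N$. On the other hand, Section \ref{sec:ball} computes $\rho$ for two unit balls and shows that the upper bound is attained at points with $\rho\simeq\eps^{-1/2}$. Hence that bound cannot be multiplied by any function of $\rho$ tending to zero.

The splitting into $Q$ and $r$ is that of Kang and Yun. The new ingredient is the identity $-\Delta\sin\pi v=\pi^2|\nabla v|^2\sin\pi v$. It shows that the function which produces the enhancement also provides a Hardy inequality with the exact constant. This is an instance of the supersolution construction of Hardy weights (see \cite{DFP}). We combine it with Agmon's method \cite{Agmon}, in the form without loss in the exponent due to Li and Wang \cite{LW}.

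\section{The geometry of the gap and the function $v$}

\begin{lem}\label{lem:geo}
For $x,y\in\ol\Om$,
\begin{gather}
|\xi_1(x)+\xi_2(x)|^2\le4\ell(x),\qquad 1-\ell(x)\le|n(x)|^2\le1,\label{g1}\\
0\le\ell_j(y)\le\ell_j(x)+\xi_j(x)\cdot(y-x)+\tfrac12|y-x|^2,\label{g2}\\
\big|\sqrt{\ell(x)}-\sqrt{\ell(y)}\big|\le|x-y|.\label{g3}
\end{gather}
\end{lem}

\begin{proof}
The unit ball centered at $o_j=x-(1+\ell_j)\xi_j$ lies in $D_j$. Hence
\[
4\le|o_1-o_2|^2=(2+\ell)^2-(1+\ell_1)(1+\ell_2)|\xi_1+\xi_2|^2 .
\]
Together with $|n|^2=1-\ell_1\ell_2\ell^{-2}|\xi_1+\xi_2|^2$, this gives \eqref{g1}. The inequality $\ell_j(y)\le|y-o_j|-1$ gives \eqref{g2}. Summing \eqref{g2} over $j$ we get $\ell(y)\le(\sqrt{\ell(x)}+|x-y|)^2$.
\end{proof}

Write $\Om_s(x)=\Om\cap B_s(x)$. There is $c_0\in(0,1/4)$ with the following property. If $x\in\ol\Om\cap B_{3R}$ and $s\le c_0\ell(x)$, then $B_s(x)$ meets at most one $\p D_j$, in a graph with bounded $C^{1,1}$ norm. The scaled interior and boundary estimates \cite[Chapter 8]{GT} give
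\begin{equation}\label{loc1}
|\nabla w(x)|\lesssim s^{-1}\sup_{\Om_s(x)}|w|+s\sup_{\Om_s(x)}|\Delta w|+\sup|\nabla\tilde w|+s\sup|\nabla^2\tilde w|,
\end{equation}
where $\tilde w$ denotes the values of $w$ on $\p\Om\cap B_s(x)$ in graph coordinates. If $w$ is harmonic and $\tilde w=0$, the same estimates and Poincar\'e's inequality give
\begin{equation}\label{loc2}
|\nabla w(x)|\lesssim s^{-d/2}\|\nabla w\|_{L^2(\Om_s(x))}.
\end{equation}

We call $w$ \emph{regular at infinity} if, near infinity, it is harmonic and equals a constant plus $O(|x|^{1-d})$. The constant is the mean of $w$ over large spheres, so the maximum principle holds in $\Om$ for such functions. Also $\nabla w=O(|x|^{-d})$, so Green's formula has no term at infinity. If such a $w$ is harmonic outside $\ol{B_R}$, then
\begin{equation}\label{inf}
|\nabla w(x)|\lesssim|x|^{-d}\max_{\p B_{3R/2}}|\nabla w|\qquad(|x|\ge2R),
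\end{equation}
because the Kelvin transform of $\p_iw$ is harmonic in $B_{1/R}$ and vanishes to second order at $0$.

Let $G>0$ be the Dirichlet Green function of $-\Delta$ in $\Om$, bounded at infinity if $d=2$ and vanishing there if $d\ge3$. If $d=2$, bounded harmonic functions are regular at infinity. Then $v$ is the bounded solution of its Dirichlet problem, and we set $K=G$. If $d\ge3$, let $h$ be the harmonic function which vanishes on $\p\Om$ and tends to $1$ at infinity. With $G_0$ the positive fundamental solution,
\[
G(x,y)=h(y)G_0(x)+O(|x|^{1-d}),\qquad h(x)=1-\kappa G_0(x)+O(|x|^{1-d}),
\]
where $\kappa>0$ is the capacity of $\ol{D_1\cup D_2}$. We obtain $v$ by adding a multiple of $h$ to the decaying solution of its Dirichlet problem, and we set $K(x,y)=G(x,y)+\kappa^{-1}h(x)h(y)$.

In every dimension $0<v<1$, the kernel $K$ is symmetric, and $K\ge G$. Moreover $K(\cdot,y)$ solves $-\Delta K=\delta_y$, vanishes on $\p\Om$, and is regular at infinity.

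For smoother, strictly convex inclusions in a bounded domain, the gradient estimate in the next lemma corresponds to \cite[Proposition 2.1]{LLY}.

\begin{lem}\label{lem:v}
The relations \eqref{vE} hold, the first two uniformly in $\ol\Om$.
\end{lem}

\begin{proof}
Since $0\le v\le1$, \eqref{loc1} and \eqref{inf} give $|\nabla v|\lesssim1/\ell$. So for the first two relations it suffices to consider $V=\Om\cap\{\ell<\la_1\}$, with a small constant $\la_1\le1/2$. There $\nabla\ell_j=\xi_j$ and $|\nabla^2\ell_j|\lesssim1$. Let $\bar v=\ell_1/\ell$. Then $\nabla\bar v=n/\ell$, and by \eqref{g1}
\[
\nabla\ell\cdot\nabla\bar v=\frac{\ell_2-\ell_1}{2\ell^2}|\xi_1+\xi_2|^2=O(1),\qquad
\ell\Delta\bar v=\Delta\ell_1-\bar v\Delta\ell-2\nabla\ell\cdot\nabla\bar v=O(1).
\]
Consequently $b=\ell\bar v(1-\bar v)$ satisfies $\Delta b=-2|n|^2/\ell+O(1)\le-1/\ell$ if $\la_1$ is small.

On $\p\Om$ we have $v=\bar v$. Where $\ell=\la_1$, integration from the nearest boundary point gives $|v-\bar v|\lesssim\min\{\ell_1,\ell_2\}\le2b$. The maximum principle for $Cb\pm(v-\bar v)$ now yields $|v-\bar v|\lesssim b\le\ell$ in $V$. By \eqref{loc1} with $s=c_0\ell(x)$, $|\nabla(v-\bar v)|\lesssim1$ where $\ell\le\la_1/2$. This proves the first relation, and the second follows from \eqref{g1}.

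Green's formula gives
\begin{equation}\label{flux}
E=\int_{\p D_2}\p_\nu v\,d\sigma=-\int_{\p D_1}\p_\nu v\,d\sigma=\int_{\p D_1}|\nabla v|\,d\sigma .
\end{equation}
This proves the third relation, since $\p D_1$ has bounded area. Finally, extend $v$ by $0$ in $D_1$ and by $1$ in $D_2$. Each $D_j$ contains a unit ball, so Poincar\'e's inequality in $B_R$ gives $E\gtrsim1$.
\end{proof}

The graph description of $\p\Om$ and the bound $|\nabla v|\lesssim1/\ell$ show that
\begin{equation}\label{diam}
\rho(x,y)\lesssim1\quad\text{for }x\in\Om\cap B_{2R},\ y\in\Om_{c_0\ell(x)}(x),
\end{equation}
after decreasing $c_0$ if necessary. If $\ell(x)$ is small, the same holds for $y\in\Om_{3\ell(x)}(x)$, since near $x$ the set $\Om$ is the region between two graphs of small slope.

\begin{lem}\label{lem:rho}
Let $x,y\in\ol\Om\cap B_{2R}$, $s=|x-y|$ and $\ell_*=\min\{\ell(x),\ell(y)\}$. Then
\begin{equation}\label{rholow}
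\rho(x,y)\ge\frac{s}{\ell_*+s\sqrt{\ell_*}}-C,\qquad
\frac{s+\ell(x)+\ell(y)}{\ell_*}\lesssim(1+\rho(x,y))^2 .
\end{equation}
\end{lem}

\begin{proof}
Say $\ell_*=\ell(y)$. By \eqref{vE} and \eqref{g3}, $|\nabla v(z)|\ge(\sqrt{\ell_*}+|z-y|)^{-2}-C$. Therefore
\[
\rho(x,y)\ge\int_0^s\big[(\sqrt{\ell_*}+\tau)^{-2}-C\big]_+d\tau,
\]
which gives the first inequality. It implies $1+\rho\gtrsim\min\{s/\ell_*,\ell_*^{-1/2}\}$. The second inequality follows, because $s\lesssim1$ and $\ell(x)\le\ell_*+2s$.
\end{proof}

\section{Decomposition of the solution}

Let $Q$ be as in Theorem \ref{thm:global}, and define
\begin{equation}\label{rdef}
r(x)=a\cdot\nabla_yK(x,y)\big|_{y=p}.
\end{equation}
Then $\Delta r=a\cdot\nabla\delta_p$, $r=0$ on $\p\Om$, and $r$ is regular at infinity. Green's formula with the functions $v$ and $1$ gives
\[
\int_{\p D_2}\p_\nu r\,d\sigma=-a\cdot\nabla v(p)=-\int_{\p D_1}\p_\nu r\,d\sigma .
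\]
By \eqref{flux}, $Q+r$ has zero flux through each $\p D_j$. Subtracting its limit at infinity, we obtain a solution of \eqref{main}. It is the only one, since the difference of two solutions has zero energy. The potential gap is thus $a\cdot\nabla v(p)/E$; for this identity in the plane see \cite{KYdisk,Chen}.

In the odd case, uniqueness shows that $r$ and $v-\frac12$ are odd with respect to $\Pi$. By the maximum principle, $v-\frac12$ has constant sign on each side of $\Pi$.

We now prove the two inequalities which control $r$. Call a function \emph{admissible} if it is bounded and Lipschitz in $\ol\Om$, vanishes on $\p\Om$, and has gradient $O(|x|^{-d})$ at infinity.

\begin{lem}\label{lem:hardy}
Let $\zeta$ be admissible, and odd with respect to $\Pi$ if $k=2$. Then
\[
\int_\Om|\nabla\zeta|^2\ge(k\pi)^2\int_\Om|\nabla v|^2\zeta^2 .
\]
\end{lem}

\begin{proof}
Let $k=1$, $0<\mu<\pi$ and $X=\nabla\log\cos(\mu(v-\frac12))$. The field $X$ is bounded, is $O(|x|^{-d})$ at infinity, and satisfies $\dv X+|X|^2=-\mu^2|\nabla v|^2$. Integration by parts gives
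\[
0\le\int_\Om|\nabla\zeta-\zeta X|^2=\int_\Om|\nabla\zeta|^2-\mu^2\int_\Om|\nabla v|^2\zeta^2 .
\]
Now let $\mu\to\pi$. If $k=2$, then $\zeta=0$ on $\Pi$. We argue on the two sides of $\Pi$ separately, with $\mu<2\pi$ and with $\frac14$ and $\frac34$ in place of $\frac12$.
\end{proof}

\begin{prop}\label{prop:agmon}
Let $F\in C_c^\infty(\Om;\R^d)$, $\phi=-\int_\Om K(\cdot,y)\dv F(y)\,dy$ and $\rho_F=\rho(\cdot,\supp F)$. If $k=2$, assume that $\dv F$ is odd and $\supp F$ is symmetric with respect to $\Pi$. Then for every $\tau\in\R$,
\[
\|\nabla\phi\|_{L^2(\{\rho_F\ge\tau\})}\le e^{-k\pi(\tau-1)}\|F\|_{L^2}.
\]
\end{prop}

\begin{proof}
The function $\phi$ is admissible, and $\int\nabla\phi\cdot\nabla\zeta=\int F\cdot\nabla\zeta$ for all admissible $\zeta$. In particular $\|\nabla\phi\|_{L^2}\le\|F\|_{L^2}$, so we may assume $\tau>1$.

Note that $|\nabla\rho_F|\le|\nabla v|$ almost everywhere. Let $\psi=\exp(k\pi\min\{\rho_F,\tau-1\})$. On $\supp F$ we have $\psi=1$, and hence $\nabla\psi=0$ almost everywhere there. The choice $\zeta=\psi^2\phi$ gives
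\[
\int|\nabla(\psi\phi)|^2-\int\phi^2|\nabla\psi|^2=\int F\cdot\nabla\phi\le\|F\|_{L^2}^2 .
\]
Apply Lemma \ref{lem:hardy} to $\psi\phi$, which is odd if $k=2$. Since $|\nabla\psi|\le k\pi|\nabla v|\psi$, and $\nabla\psi=0$ almost everywhere on $\{\rho_F\ge\tau-1\}$, we obtain
\[
(k\pi)^2e^{2k\pi(\tau-1)}\int_{\{\rho_F\ge\tau-1\}}|\nabla v|^2\phi^2\le\|F\|_{L^2}^2 .
\]
Next let $\eta=\min\{1,(\rho_F-\tau+1)_+\}$, which vanishes near $\supp F$. The choice $\zeta=\eta^2\phi$ gives
\[
\int_{\{\rho_F\ge\tau\}}|\nabla\phi|^2\le\int|\nabla(\eta\phi)|^2=\int\phi^2|\nabla\eta|^2\le\int_{\{\rho_F\ge\tau-1\}}|\nabla v|^2\phi^2 .
\]
The last two displays prove the claim.
\end{proof}

\section{Proofs of Theorem \ref{thm:global} and Corollary \ref{cor:factor}}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Part (i) follows from \eqref{vE} at $x$ and at $p$.

For (ii), put $s_x=c_0\min\{|x-p|,\ell(x)\}$ and $s_p=c_0\min\{|x-p|,\ell(p)\}$. Let $F_0\in C_c^\infty(\Om_{s_x}(x);\R^d)$. If $k=1$, let $F=F_0$. If $k=2$, let $F$ be half the difference of $F_0$ and its mirror image. In both cases $F$ satisfies the hypothesis of Proposition \ref{prop:agmon} and $\|F\|_{L^2}\le\|F_0\|_{L^2}$. By \eqref{rdef}, the symmetry of $K$, and the oddness of $r$ when $k=2$,
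\[
\int\nabla r\cdot F_0=\int\nabla r\cdot F=a\cdot\nabla\phi(p).
\]
In $\Om_{s_p}(p)$ the function $\phi$ is harmonic, and $\rho_F\ge\rho(x,p)-C$ by \eqref{diam}. Here we use, if $k=2$, that the reflection fixes $p$ and preserves $\rho$. So \eqref{loc2} and Proposition \ref{prop:agmon} give
\[
|\nabla\phi(p)|\lesssim s_p^{-d/2}e^{-k\pi\rho(x,p)}\|F_0\|_{L^2}.
\]
By duality, $\|\nabla r\|_{L^2(\Om_{s_x}(x))}\lesssim s_p^{-d/2}e^{-k\pi\rho(x,p)}$. A second use of \eqref{loc2} gives
\[
|\nabla r(x)|\lesssim(s_xs_p)^{-d/2}e^{-k\pi\rho(x,p)} .
\]
If $|x-p|\le\frac14\max\{\ell(x),\ell(p)\}$, then $s_x=s_p=c_0|x-p|$, since $\ell$ is $2$-Lipschitz. Otherwise $s_x\simeq\ell(x)$ and $s_p\simeq\ell(p)$. This proves (ii).

By (ii) and the second inequality in \eqref{rholow}, (iv) holds for $|x|<2R$. By \eqref{inf} it holds for $|x|\ge2R$ too. Finally, $|\nabla v(x)|\lesssim|x|^{-d}$ for $|x|\ge3R/2$, so this region has bounded $\rho$-diameter. Hence (iii) follows from (i), (ii) and \eqref{inf}.
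\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:factor}]
For $|x|<2R$, \eqref{convex} gives $|x-p|^d\lesssim\max\{\ell(x),\ell(p)\}$. Since $\ell\ge\eps$, Theorem \ref{thm:global} yields $|x-p|^d|\nabla u(x)|\lesssim1+(\eps E)^{-1}$ for all $x$. Conversely, take $p=0$, $a=n(0)$, and $x$ such that $\ell(x)$ is a small fixed constant. Then $|x|\simeq1$, and (i) and (iv) give $|x|^d|\nabla u(x)|\ge c(\eps E)^{-1}-C$. Since $\eps E\to0$ as $\eps\to0$, the claim follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:near} and \ref{thm:trans}}

\subsection{Comparison with the slab}

In this subsection we use coordinates $x=(x',x_d)$ with origin at $p$ and last axis along $\xi$. We write
\[
s=|x|=\la t,\qquad m=\min\{s,\la\},\qquad \ell_j=\ell_j(p),\qquad \xi_j=\xi_j(p).
\]

\begin{proof}[Proof of Theorem \ref{thm:near}]
\emph{Step 1: the walls.} By \eqref{g1}, $|\xi-\xi_1|\lesssim\ell_1/\sqrt\la$ and $|\xi+\xi_2|\lesssim\ell_2/\sqrt\la$. In the ball $s\le3\la^{4/5}$ we have $\ell\simeq\la$, and $\Om$ is a region $\{f_1(x')<x_d<f_2(x')\}$ with $|\nabla^2f_j|\lesssim1$. At a point $x$ of the $j$th graph we have $\ell_j\le m$ and $s\le m/\sqrt\la$. The normal there is $\xi_j+O(s)$, and $\xi_j\cdot x=-\ell_j+O(s^2)$. Hence
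\begin{equation}\label{walls}
|\nabla f_j(x')|\lesssim m/\sqrt\la,\qquad |f_j(x')-(-1)^j\ell_j|\lesssim sm/\sqrt\la .
\end{equation}
Likewise, a point of $\ol\Om$ beyond the $j$th face of $S$ has $\ell_j\le m$, and $\xi_j\cdot x\ge-\ell_j-s^2/2$ by \eqref{g2}. So
\begin{equation}\label{out}
\dist(x,S)\lesssim sm/\sqrt\la\lesssim\la^{3/10}m\qquad(x\in\ol\Om,\ s\le3\la^{4/5}).
\end{equation}

In this ball \eqref{rholow} gives $\rho(x,p)\ge t-t^2\sqrt\la-C\ge t-C$. For the converse, join $p$ to $x$ by two vertical segments and a segment in the middle plane of $S$. On this path $|\nabla v|\le\la^{-1}(1+C(1+t)\sqrt\la)$ by \eqref{vE} and \eqref{g3}. Hence $\rho(x,p)\le t+C$ for $t\le\la^{-1/5}$.

\emph{Step 2: the function $U$.} We have $U=a\cdot\nabla_yG_S(\cdot,y)|_{y=0}$, where
\[
G_S(x,y)=\frac2\la\sum_{j\ge1}\sin\frac{j\pi(x_d+\ell_1)}\la\,\sin\frac{j\pi(y_d+\ell_1)}\la\;Z_{j\pi/\la}(|x'-y'|)
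\]
and $Z_\mu$ is the decaying fundamental solution of $-\Delta+\mu^2$ in $\R^{d-1}$. We use the classical expansion
\[
Z_\mu(z)=\frac1{2\mu}\Big(\frac\mu{2\pi z}\Big)^{d/2-1}e^{-\mu z}\Big(1+O\Big(\frac1{\mu z}\Big)\Big)\qquad(\mu z\ge1),
\]
which may be differentiated. In the odd case $\Pi$ is the middle plane of $S$ and $a=\pm\xi$, so the terms with odd $j$ do not contribute to $U$. Thus the series for $U$ starts at $j=k$. For $t\ge4$ we have $|x'|/\la=t+O(1/t)$, and differentiating the series shows that $\nabla U$ has the form \eqref{mode}. So \eqref{mode} will follow from \eqref{slab}, because $\sqrt\la\,t^2\le t^{-d/2}$ for $t\le\la^{-1/(d+4)}$.

If $\dist(x,S)\le m/4$, all mirror images of $p$ are at distance at least $s/2$ from $x$. The method of images for $t\le4$ and the series for $t\ge4$ then give
\[
|\nabla^iU(x)|\lesssim m^{1-d-i}e^{-k\pi t}\qquad(0\le i\le3).
\]
Now $U$ and its $x'$-derivatives vanish on $\p S$. By \eqref{walls} and the chain rule, the boundary values $\tilde U(x')=U(x',f_j(x'))$ therefore satisfy
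\begin{equation}\label{data}
|\tilde U|+m|\nabla\tilde U|+m^2|\nabla^2\tilde U|\lesssim\la^{-1/2}s\,m^{1-d}e^{-k\pi t}.
\end{equation}

\emph{Step 3: a first bound.} The function $w=r-U$ is harmonic in $V=\Om\cap\{s<2\la^{4/5}\}$ and equals $-U$ on $\p\Om$. On the spherical part of $\p V$, we integrate \eqref{rbound} from the nearest boundary point and use $\rho\ge t-C$. This gives
\[
|w|\lesssim\beta:=\la^{1-d}\exp(-2k\pi\la^{-1/5})
\]
there. With \eqref{data}, it follows that $|w|\lesssim\la^{-1/2}s^{2-d}$ on all of $\p V$. Let $p^*$ be the image of $p$ in the nearer face of $S$. Then $|x-p^*|\ge s/2$ in $\ol V$, and $|x-p^*|\le3s$ on $\p V$. Comparison with the harmonic function $|x-p^*|^{2-d}$ yields
\begin{equation}\label{w1}
|w|\lesssim\la^{-1/2}s^{2-d}\quad\text{in }V .
\end{equation}

\emph{Step 4: the exponential bound.} Fix $x_0\in V$ such that $t_0=|x_0|/\la\in[4,\frac32\la^{-1/5}]$. If $k=1$, let $V_0=V\cap\{s>\la\}$, and let $\{x_d=z_0\}$ be the middle plane of $S$. If $k=2$, then $w=0$ on $\Pi$. In that case keep only the half of $V_0$ whose closure contains $x_0$, and let $\{x_d=z_0\}$ be the middle plane of the corresponding half of $S$. Define the harmonic function
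\[
\Psi(x)=\cos\frac{\mu(x_d-z_0)}\la\,\exp\Big(-\frac{\mu\,x'\cdot x_0'}{\la|x_0'|}\Big),\qquad \mu=k\pi\Big(1-\frac1{t_0}\Big).
\]
(A barrier of this type with small $\mu$ is used in the plane in \cite{Chen}.) By \eqref{out}, the argument of the cosine has modulus at most $\frac\pi2(1-1/t_0)+C\la^{3/10}\le\frac\pi2-1/t_0$ in $V_0$. Hence $\Psi\gtrsim t_0^{-1}e^{-\mu t}$ there.

On $\p V_0\cap\p\Om$, \eqref{data} gives $|w|\lesssim\la^{3/2-d}te^{-k\pi t}\lesssim\la^{3/2-d}t_0e^{-\mu t}$. On $\{s=\la\}$ the same bound follows from \eqref{w1}. By the maximum principle,
\[
|w|\lesssim\la^{3/2-d}t_0^2\,\Psi+\beta\quad\text{in }V_0 .
\]
Since $|x_0'|\ge(t_0-2)\la$, we have $\Psi(x_0)\lesssim e^{-k\pi t_0}$. Also $\beta\lesssim\la^{3/2-d}e^{-k\pi t_0}$. Together with \eqref{w1}, this proves
\[
|w|\lesssim\la^{-1/2}m^{2-d}(1+t)^2e^{-k\pi t}\qquad(t\le\tfrac32\la^{-1/5}).
\]
Now apply \eqref{loc1} on a ball of radius $cm$ and use \eqref{data}. For $t\le\la^{-1/5}$ we get $|\nabla w|\lesssim\la^{-1/2}m^{1-d}(1+t)^2e^{-k\pi t}$. Since $m\le\la$, this implies \eqref{slab}.
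\end{proof}

\subsection{The transition}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
First, $\Lambda\gtrsim\la^{-1/2}$. For $d\ge3$ this follows from $E\gtrsim1$. For $d=2$ it follows from \eqref{vE}, since by \eqref{g3} we have $\ell\lesssim\la$ on an arc of $\p D_1$ of length $\sqrt\la$. So for small $\la_0$,
\[
4\le T\le\la^{-1/(d+4)},\qquad T\simeq\log\Lambda .
\]
Let $A(t)=\la^{-d}t^{1-d/2}e^{-k\pi t}$. By \eqref{T}, $A(T)\simeq\la^{-d}/\Lambda=(E\la^2)^{-1}$.

Suppose that $t\le\la^{-1/(d+4)}$. Then $\ell(x)\simeq\la$, so $|\nabla Q|\lesssim A(T)$. Since $A(T)\lesssim\la^{1/2-d}$, the first claim of (i) follows from \eqref{slab}. For $4\le t\le T$ we have $A(T)\le A(t)e^{-k\pi(T-t)}$, and (ii) follows from \eqref{mode}. For $t\ge T$, \eqref{mode} gives $|\nabla r|\lesssim A(t)\le A(T)e^{-k\pi(t-T)}$, and (iii) follows from \eqref{Qasym}.

Suppose that $t>\la^{-1/(d+4)}$, and let $\ell_*=\min\{\ell(x),\la\}$. Then $|x-p|/\ell_*\ge\ell_*^{-1/(d+4)}$, so \eqref{rholow} gives $\rho(x,p)\gtrsim\ell_*^{-1/(d+4)}$. Also $E\le\Lambda\le\exp(\ell_*^{-1/(d+5)})$. By \eqref{rbound},
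\[
E\la\,\ell(x)|\nabla r(x)|\lesssim\ell_*^{-d}\exp\big(\ell_*^{-1/(d+5)}-c\,\ell_*^{-1/(d+4)}\big)\lesssim\la .
\]
With \eqref{Qasym}, this completes (iii).

Finally let $u_0$ be the potential of the free dipole, so that $|\nabla u_0|\simeq|x-p|^{-d}$, and let $s_0=\frac12\dist(p,\p\Om)$. The field $\nabla(u-u_0)$ is harmonic in $B_{s_0}(p)$. By Theorem \ref{thm:global} it is $O(s_0^{-d})$ on the boundary of that ball, and hence inside. This gives the second claim of (i).
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Write $\rho=\rho(x,p)$. The upper bound follows from \eqref{rbound}, \eqref{g3} and the remark after \eqref{diam}. For the lower bound it suffices to find $q\in\Om_{\ell(p)}(p)$ and $y\in\Om_{2\ell(x)}(x)$ with
\begin{equation}\label{Glow}
G(y,q)\gtrsim(\ell(x)\ell(p))^{1-d/2}(2+\rho)^{-N}e^{-\pi\rho}.
\end{equation}
Indeed, $K$ vanishes when either variable is on $\p\Om$. Integrate its mixed second derivative along the segments from $y$ and $q$ to their nearest boundary points. By \eqref{rdef}, this gives $G(y,q)\le K(y,q)\le\ell(x)\ell(p)M(x,p)$.

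If $d=2$, then $v$ and its harmonic conjugate map the doubly connected domain $\Om\cup\{\infty\}$ conformally onto the cylinder $(0,1)\times(\R/E\mathbb Z)$, and $\rho$ becomes the flat distance. The Green function of the cylinder is the sum of the translates of that of the strip. On the middle line of the strip, at distance $\tau$, the latter equals $\sum_{j\text{ odd}}(j\pi)^{-1}e^{-j\pi\tau}$. Choose $q$ and $y$ with $v(q)=v(y)=\frac12$. Then $G(y,q)\ge\pi^{-1}e^{-\pi\rho(y,q)}$, which is \eqref{Glow} with $N=0$.

From now on $d\ge3$ and \eqref{convex} holds. Take the last axis along the shortest segment. In a fixed cylinder about the origin, of radius $2c_1$, we have $\Om=\{f_1(y')<y_d<f_2(y')\}$. If $c_1$ is small, then $g=f_2-f_1$ satisfies
\begin{equation}\label{chart}
\ell\le g\le\tfrac{11}{10}\ell,\qquad g\simeq\eps+|y'|^2,\qquad|\nabla f_j|\lesssim\sqrt g,\qquad|\nabla^2f_j|\lesssim1,
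\end{equation}
and $|\nabla v|\ge1/g-C_1\ge1/(2g)$ for a constant $C_1$. For small $\la_0$ we have $|x|,|p|\le c_1$.

\begin{lem}\label{lem:curve}
There is a unit speed curve $\gamma:[0,L]\to\{|y'|\le c_1\}$ from $p'$ to $x'$ such that, with $g_s=g(\gamma(s))$ and $H_s=\min\{\sqrt{g_s},\,g_s+s,\,g_s+L-s\}$,
\[
\int_0^L\frac{ds}{g_s}\le\rho+C,\qquad\int_0^L\frac{ds}{H_s}\lesssim\log(2+\rho).
\]
\end{lem}

\begin{proof}
Let $\gamma$ minimize $\int(1/g-C_1)\,ds$ among curves from $p'$ to $x'$ in $\{|y'|\le c_1\}$. The minimum is at most $\rho+C$. To see this, take any curve from $p$ to $x$ in $\ol\Om$. Project its parts before the first exit from the cylinder of radius $c_1$ and after the last entry, and join them by an arc of $\{|y'|=c_1\}$.

Let $A_j=\{|y'|\le c_1:2^{-j-1}\le(\eps+|y'|^2)^{1/2}\le2^{-j}\}$ for $j\ge0$. As $d-1\ge2$, any two points of $A_j$ are joined in $A_j$ by a path of length $\lesssim2^{-j}$. By minimality, the part of $\gamma$ in $A_j$ has length $\lesssim2^{-j}$. Hence $L\lesssim1$, which proves the first inequality. It also follows that each $A_j$ contributes $O(1)$ to $\int g_s^{-1/2}ds$.

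If $\gamma$ meets $A_j$ and $A_i$ with $i\le j-2$, then it runs a length at least $2^{-j}$ where $g\lesssim4^{-j}$. So $2^j\lesssim1+\rho$. Thus $\gamma$ meets $O(\log(2+\rho))$ of the sets $A_j$, and $\int g_s^{-1/2}ds\lesssim\log(2+\rho)$.

Since $\sqrt g$ is Lipschitz and $L\lesssim1$, we have $g_s+s\gtrsim g_0+s$. Moreover
\[
\rho+C\ge\int_0^L(\sqrt{g_0}+Cs)^{-2}ds\gtrsim\min\{L/g_0,\,g_0^{-1/2}\},
\]
so $L/g_0\lesssim(1+\rho)^2$. Therefore $\int_0^L(g_s+s)^{-1}ds\lesssim\log(2+\rho)$. The same argument applies at the other end of $\gamma$.
\end{proof}

We now use Moser's logarithmic inequality \cite{Moser}, with a test function which moves along $\gamma$. Let $q=(p',f_1(p')+g_0/2)$, and for $\eta>0$ put
\[
f=\eta+\min\{G(\cdot,q),\,g_0^{2-d}\},\qquad\Phi=\log f .
\]
The function $f$ is Lipschitz and superharmonic. Let $\chi$ be Lipschitz, with bounded support, and zero on $\p\Om$. Testing $-\Delta f\ge0$ with $\chi^2/f$ gives $\int\chi^2|\nabla\Phi|^2\le2\int\chi\nabla\chi\cdot\nabla\Phi$, that is,
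\begin{equation}\label{moser}
\|\chi\nabla\Phi-\nabla\chi\|_{L^2}\le\|\nabla\chi\|_{L^2}.
\end{equation}

Let $W_s=\sqrt{g_sH_s}$, and denote $d/ds$ by a dot. We have $g_s\le H_s\le\sqrt{g_s}$, $|\dot g_s|\lesssim\sqrt{g_s}$ and $|\dot H_s|\lesssim1$. Hence
\[
W_s\le g_s^{3/4},\qquad|\dot W_s|/W_s\lesssim1/H_s,\qquad\dot W_s^2\lesssim g_s/H_s\le1 .
\]
Fix a radial $b\in C_c^\infty(\{|z|<\frac12\})$ on $\R^{d-1}$ with $\int b^2=1$, and define
\[
\chi_s(y)=\sqrt{\frac2{g(y')}}\,\sin\frac{\pi(y_d-f_1(y'))}{g(y')}\;W_s^{(1-d)/2}\,b\Big(\frac{y'-\gamma(s)}{W_s}\Big).
\]
On its support $g\simeq g_s$. Let $\langle\cdot\rangle$ denote the mean with respect to the probability measure $2b(z)^2\sin^2(\pi\tau)\,dz\,d\tau$, $0<\tau<1$. The map
\[
Y_s(z,\tau)=\big(y',\,f_1(y')+\tau g(y')\big),\qquad y'=\gamma(s)+W_sz,
\]
carries this measure to $\chi_s^2\,dy$. Define the velocity field $X_s$ by $X_s(Y_s)=\dot Y_s$. From $\langle z\rangle=0$ and \eqref{chart} we get
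\begin{align*}
\|\chi_sX_s\|_{L^2}^2&=\langle|\dot Y_s|^2\rangle\le(1+Cg_s)(1+\dot W_s^2)\le1+Cg_s/H_s,\\
|\dv X_s|&=\big|\p_s\log\big(W_s^{d-1}g(\gamma(s)+W_sz)\big)\big|\lesssim1/H_s .
\end{align*}
We also have $|\nabla^2(g^{-2})|\lesssim g^{-3}$. Using $\langle z\rangle=0$ once more, and $H_s^2\le g_s$,
\[
\|\nabla\chi_s\|_{L^2}^2\le\pi^2\big\langle g(\gamma(s)+W_sz)^{-2}\big\rangle+\frac C{W_s^2}+\frac C{g_s}
\le\frac{\pi^2}{g_s^2}+\frac{CW_s^2}{g_s^3}+\frac C{g_sH_s}\le\frac{\pi^2}{g_s^2}+\frac{C}{g_sH_s}.
\]
These three bounds and \eqref{moser} give, for almost every $s$,
\begin{align*}
\frac d{ds}\langle\Phi(Y_s)\rangle=\int\chi_s^2X_s\cdot\nabla\Phi
&=\int\chi_sX_s\cdot(\chi_s\nabla\Phi-\nabla\chi_s)-\frac12\int\chi_s^2\dv X_s\\
&\ge-\frac\pi{g_s}-\frac C{H_s}.
\end{align*}
By Lemma \ref{lem:curve},
\[
\langle\Phi(Y_L)\rangle\ge\langle\Phi(Y_0)\rangle-\pi\rho-C\log(2+\rho).
\]

At the ends of the curve $W_0=g_0$ and $W_L=g_L$. Comparison with the Green function of $B_{g_0/4}(q)$, followed by Harnack's inequality and Hopf's barrier at scale $g_0$, gives $f(Y_0)\gtrsim g_0^{2-d}\tau(1-\tau)$. Hence $\langle\Phi(Y_0)\rangle\ge(2-d)\log g_0-C$. The map $Y_L$ takes its values in $\Om_{2\ell(x)}(x)$. Letting $\eta\to0$, we conclude that
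\[
\sup_{y\in\Om_{2\ell(x)}(x)}G(y,q)\gtrsim\ell(p)^{2-d}(2+\rho)^{-C}e^{-\pi\rho}.
\]
By \eqref{rholow}, $\ell(p)/\ell(x)\lesssim(1+\rho)^2$. This proves \eqref{Glow} and the theorem. \qed

\section{Spherical inclusions}\label{sec:ball}

Let $D_1$ and $D_2$ be the unit balls centered at $\mp(0',1+\eps/2)$, with $\eps$ small, and put $\alpha^2=\eps+\eps^2/4$. The parallelogram law gives $\ell+\frac12(\ell_1^2+\ell_2^2)=\alpha^2+|x|^2$. So \eqref{convex} holds, and by \eqref{vE}
\begin{equation}\label{vball}
|\nabla v(x)|=\frac1{\alpha^2+|x|^2}+O(1).
\end{equation}
For $d=3$, integration over $\p D_1$ gives $E=\pi|\log\eps|+O(1)$.

\begin{prop}
For $x,p\in\Om\cap B_{2R}$,
\begin{equation}\label{rhoball}
\rho(x,p)=\frac1\alpha\arcsin\frac{\alpha|x-p|}{\sqrt{(\alpha^2+|x|^2)(\alpha^2+|p|^2)}}+O(1).
\end{equation}
If $p_d=0$, $|p|=\alpha$ and $x=-p$, then $\rho(x,p)=\pi/(2\alpha)+O(1)$, and \eqref{two} holds with $N=0$.
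\end{prop}

\begin{proof}
The main term of \eqref{rhoball} is the distance $\rho_0$ of the metric $ds_0=|dy|/(\alpha^2+|y|^2)$, which makes $\R^d\cup\{\infty\}$ a round sphere of radius $1/(2\alpha)$. We have $\alpha^2+|y|^2\lesssim\rho_0(y,\infty)^{-2}$ and $\rho_0(y,\infty)\ge|\rho_0(y,p)-\rho_0(p,\infty)|$. By \eqref{vball}, $|\nabla v||dy|\ge[1-C(\alpha^2+|y|^2)]_+\,ds_0$. Therefore
\[
\rho(x,p)\ge\int_0^{\rho_0(x,p)}\Big[1-\frac C{(\tau-\rho_0(p,\infty))^2}\Big]_+d\tau\ge\rho_0(x,p)-C .
\]
For the converse, move $x$ and $p$ to the plane $\{y_d=0\}$, at bounded cost in both metrics. Join the new points by a shortest $ds_0$-geodesic in that plane. It is an arc of a circle or a line, so its part in $B_{2R}$ has bounded Euclidean length. If it leaves $B_{2R}$, replace the outer part by an arc of $\p B_{2R}$. Then \eqref{vball} gives $\rho\le\rho_0+C$.

For the last claim, use bispherical coordinates. They map $\Om\cup\{\infty\}$ conformally onto the cylinder $(-L/2,L/2)\times\mathbb S^{d-1}$, where $\sinh(L/2)=\alpha$. The points $\pm p$ go to antipodal points of the middle sphere, and the conformal factor at both is $\alpha$. The kernel of $(-\Delta_{\mathbb S^{d-1}}+(d/2-1)^2+\mu^2)^{-1}$ at angle $\vartheta$ is given by the classical formula
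\[
\frac{|\Gamma(\frac d2-1+i\mu)|^2}{(4\pi)^{(d-1)/2}\,\Gamma(\frac{d-1}2)}\;
{}_2F_1\Big(\tfrac d2-1+i\mu,\ \tfrac d2-1-i\mu;\ \tfrac{d-1}2;\ \cos^2\tfrac\vartheta2\Big).
\]
Conformal covariance of the Green function and separation of variables thus give
\[
G(-p,p)=\frac{2\alpha^{2-d}}{L}\sum_{j\text{ odd}}\frac{|\Gamma(\frac d2-1+ij\pi/L)|^2}{(4\pi)^{(d-1)/2}\,\Gamma(\frac{d-1}2)}
\gtrsim(\alpha L)^{2-d}e^{-\pi^2/L},
\]
where we kept the term $j=1$ and used Stirling's formula. Here $\alpha L\simeq\eps\simeq\ell(\pm p)$ and $\pi/L=\pi/(2\alpha)+O(\alpha)$. So \eqref{Glow} holds with $N=0$, and the claim follows as at the start of Section \ref{sec:lower}.
\end{proof}

\end{document}
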